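# Random walks and myopic conditioning without boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy and Chen proved that simple random walk on the dyadic lattice edges contained in a bounded domain $D$ converges to reflected Brownian motion, provided that $|\partial D|=0$ and $C^1(\overline D)$ is dense in $H^1(D)$. We prove that the same walk converges in every domain, bounded or not, for almost every position of the lattice. We determine exactly how large the set of exceptional positions can be. For bounded, countably connected planar domains we give a necessary and sufficient condition that is valid for all lattices. We also prove that their myopic conditioning scheme converges for the Hunt process of every regular Dirichlet form. This solves the problem they posed for reflected stable processes.

## 1. Introduction and results

### Previous results

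Burdzy and Chen [BC08] studied simple random walk on the edges of $2^{-k}\mathbb Z^n$ contained in a bounded domain $D$. They proved convergence of the stationary walks to reflected Brownian motion (RBM) under the assumption
$$|\partial D|=0\quad\text{and}\quad C^1(\overline D)\text{ is dense in }H^1(D):=W^{1,2}(D).\tag{1}$$
They also constructed a domain in which convergence fails. In [BC13] they reached all bounded domains by changing the walk: only edges of lattice cubes at distance more than $c2^{-k}$ from $\partial D$ are kept. Hino, Maki and Matsuura [HMM] treat chains on irregular partitions of $C^{1,\alpha}$ domains.

Burdzy and Chen also proved that myopically conditioned Brownian motion converges to RBM in every bounded domain. They raised the corresponding problem for other Markov processes, in particular for the reflected stable process of [BBC]; see [BC08, §1]. I know of no earlier solution.

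### Lattice walks

Let $D\subset\mathbb R^n$, $n\ge2$, be any domain. Let $T_t$ be the semigroup of the form $\mathcal E(u)=\frac12\int_D|\nabla u|^2$ on $H^1(D)$. It is conservative [FOT, §5.7] and has a kernel. For bounded $g$, the function $T_tg(x)$ solves the heat equation, so it is jointly continuous on $(0,\infty)\times D$.

RBM started at $x\in D$ is the continuous $\overline D$-valued Markov process with this kernel. We write $\mathbf P_x$ for its law. For bounded $D$ this is the process in [BC08, BC13]. In general, its existence also follows from our proof.

Let $G(z,h)$ be the graph formed by the closed nearest-neighbour edges of $z+h\mathbb Z^n$ that are contained in $D$. Consider subgraphs $G_k\subset G(z_k,h_k)$ without isolated vertices, where $h_k\to0$. Call the sequence *admissible* if, for each compact $K\subset D$ and all large $k$, $G_k$ contains every lattice edge meeting $K$. The full graphs are admissible, and so are the connected components used in [BC08].

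Let $X^k$ be simple random walk on $G_k$ with time step $\delta_k=h_k^2/n$, linearly interpolated. Its reversible measure is
$$m_k(\{x\})=h_k^n\deg(x)/(2n).$$
We say that **the invariance principle holds** if, whenever vertices $x_k$ converge to $x\in D$, the law of $X^k$ started at $x_k$ converges to $\mathbf P_x$ in $C([0,\infty),\mathbb R^n)$.

A Poisson time change then gives the same limit for the continuous-time walks. If in addition $m_k(D)\to|D|<\infty$, integrating over the starting point gives convergence of the stationary walks to stationary RBM.

Let $\pi_i:\mathbb R^n\to\mathbb R^{n-1}$ delete the $i$th coordinate.

**Theorem 1.** *Let $D\subset\mathbb R^n$ be any domain. Suppose $h_k\to0$ and $h_k/h_{k+1}\in\mathbb N$, for example $h_k=2^{-k}$. There are Lebesgue null sets $N_1,\dots,N_n\subset\mathbb R^{n-1}$ such that, for*
$$z\notin\textstyle\bigcup_i\pi_i^{-1}(N_i),$$
*the invariance principle holds for every admissible sequence $G_k\subset G(z,h_k)$. If $|D|<\infty$, then also $m_k(D)\to|D|$, so the stationary walks converge.*

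Thus boundedness and both hypotheses in (1) can be dropped, without changing the walk, for almost every choice of origin. In the plane we can say more.

**Theorem 2.** *Let $D\subset\mathbb R^2$ be a bounded domain whose complement has at most countably many components. Let $(G_k)$ be admissible, with arbitrary $z_k$ and $h_k\to0$. The stationary walks converge to stationary RBM if and only if $m_k(D)\to|D|$, and in that case the invariance principle holds. The condition is satisfied whenever $|\partial D|=0$.*

Both theorems are sharp in the following sense.

**Theorem 3.** *Take $G_k=G(z,h_k)$.*

*(a) For any $h_k\to0$ and any null sets $N_i\subset\mathbb R^{n-1}$, there is a bounded domain in which the invariance principle fails for all $z\in\bigcup_i\pi_i^{-1}(N_i)$.*

*(b) For $h_k=1/k$, there is a bounded domain in which it fails for every $z$.*

*(c) For $h_k=2^{-k}$ and $z=0$, it fails in a bounded planar domain whose boundary has finite length.*

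### Myopic conditioning

Let $S$ be a locally compact separable metric space, and let $m$ be a Radon measure of full support. Let $Z$ be the Hunt process of a regular symmetric Dirichlet form on $L^2(S,m)$, with lifetime $\zeta$ and transition function $P_t$.

The *myopic process* $Y^\delta$ is built from successive pieces of duration $\delta$. A piece starting at $x$ has the law of $Z|_{[0,\delta]}$ started at $x$ and conditioned on $\zeta>\delta$. If $P_\delta1(x)=0$, the piece is constant. For $u\in L^2(m)$ put
$$\mathcal E^{\delta}(u)=\frac1{2\delta}\iint(u(x)-u(y))^2P_\delta(x,dy)\,m(dx),\qquad \mathcal E(u)=\sup_{\delta>0}\mathcal E^\delta(u),$$
and let $\mathcal F=\{u:\mathcal E(u)<\infty\}$.

Let $\widehat S\supset S$ be a compact metric space with a point $o\notin S$ such that
$$\mathcal A=\{f\in C(\widehat S):f(o)=0,\ f|_S\in\mathcal F\}$$
separates points. The one-point compactification always has this property. Larger compactifications retain more information about the boundary.

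**Theorem 4.** *(i) We have $\mathcal E=\lim_{\delta\to0}\mathcal E^\delta$, and $(\mathcal E,\mathcal F)$ is a Dirichlet form. Its semigroup $T_t$ dominates $P_t$. Moreover, $\mathcal E\le\mathcal E'$ for every Dirichlet form $\mathcal E'$ whose semigroup dominates $P_t$.*

*(ii) Let $\mu$ be a probability measure on $S$ with $\mu P_s\ll m$ for all $s>0$. Started from $\mu$, both $Y^\delta$ and its step skeleton $Y^\delta_{\delta\lfloor t/\delta\rfloor}$ converge in law in the Skorokhod space $\mathbb D([0,\infty),\widehat S)$ as $\delta\to0$. The limit $X$ is determined by*
$$\mathbf E\prod_{i=1}^lf_i(X_{t_i})=\lim_{s\downarrow0}\int T_{t_1-s}\big(f_1T_{t_2-t_1}(f_2\cdots T_{t_l-t_{l-1}}f_l)\big)\,d(\mu P_s)\tag{2}$$
*for $f_i\in\mathcal A$ and $0<t_1<\dots<t_l$.*

So $X$ is the Markov process with semigroup $T_t$, sent to $o$ if it dies. By Schmidt's maximality theorem [S], the extremal property in (i) identifies $\mathcal E$ as the *active main part* of the form of $Z$, that is, its reflected form without the killing term. For killed Brownian motion this is the Neumann form (see [KLSSW]), so Theorem 4 contains [BC08, Theorem 5.1]. Our proofs do not use this identification.

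**Corollary 5.** *Let $D\subset\mathbb R^n$ be any nonempty open set. Let $Z$ be the isotropic $\alpha$-stable process, $0<\alpha<2$, with Lévy density $c|x|^{-n-\alpha}$, killed on leaving $D$. From every starting point in $D$, the myopic processes converge in $\mathbb D([0,\infty),\overline D\cup\{\infty\})$ to the reflected stable process. Its form is*
$$\frac c2\int_D\int_D\frac{(u(x)-u(y))^2}{|x-y|^{n+\alpha}}\,dx\,dy,$$
*defined on all $u\in L^2(D)$ for which this is finite. For bounded $D$, convergence holds in $\mathbb D([0,\infty),\overline D)$.*

## 2. Two lemmas on reversible chains

The first lemma is a discrete form of the Lyons–Zheng estimate [LZ].

**Lemma 6.** *Let $(x_j)$ be a Markov chain whose kernel $Q$ is symmetric for a $\sigma$-finite measure $\nu$. For bounded $u$, $p\ge2$ and $J\ge1$,*
$$\mathbf E_\nu\max_{j\le J}|u(x_j)-u(x_0)|^p\le C_pJ^{p/2}\,\mathbf E_\nu|u(x_1)-u(x_0)|^p.$$

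*Proof.* Put $b=Qu-u$, $d_i=u(x_i)-Qu(x_{i-1})$ and $\hat d_i=u(x_{i-1})-Qu(x_i)$. Then
$$2(u(x_j)-u(x_0))=\sum_{i\le j}(d_i-\hat d_i)+b(x_0)-b(x_j).$$
Let $a=\|u(x_1)-u(x_0)\|_p$. Jensen's inequality gives $\|b(x_j)\|_p\le a$, and hence $\|d_i\|_p\le2a$.

The $d_i$ are martingale differences. Burkholder's inequality, applied conditionally on $x_0$, and Minkowski's inequality bound the $L^p$ norm of their maximal partial sum by $C_pa\sqrt J$. By reversibility, $(\hat d_J,\dots,\hat d_1)$ has the law of $(d_1,\dots,d_J)$, so a bound of the same form holds for the $\hat d_i$. Finally, $\|\max_{j\le J}|b(x_j)|\|_p\le(J+1)^{1/p}a$. ∎

The second lemma is a version of Mosco convergence [M, KS]. Let $m_k\to m$ vaguely on a locally compact separable metric space $S$. A subscript $k$ on a norm or inner product refers to $L^2(m_k)$.

Write $u_k\rightharpoonup u$ if $\sup_k\|u_k\|_k<\infty$ and $u_km_k\to um$ vaguely. Write $u_k\to u$ if also $\limsup\|u_k\|_k\le\|u\|$. Equivalently, $u_k\to u$ means that for each $\varepsilon>0$ there is $\varphi\in C_c(S)$ with $\|u-\varphi\|<\varepsilon$ and $\limsup\|u_k-\varphi\|_k<\varepsilon$.

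The usual facts follow by approximation from $C_c(S)$:

- bounded sequences have weakly convergent subsequences, and norms are weakly lower semicontinuous;
- the inner products of a weakly and a strongly convergent sequence converge;
- sums and multiplication by functions in $C_b(S)$ preserve strong convergence.

Let $Q_k$ be $m_k$-symmetric Markov kernels and let $\delta_k\to0$. Put $A_k=(I-Q_k)/\delta_k$ and $\mathcal E_k(u)=(u,A_ku)_k$. Let $(\mathcal E,\mathcal F)$ be a Dirichlet form on $L^2(m)$ with semigroup $T_t=e^{-tA}$, and set $\mathcal E=\infty$ off $\mathcal F$. Consider two conditions.

**(M1)** If $u_k\rightharpoonup u$ along a subsequence and $\sup_k\|u_k\|_\infty<\infty$, then $\mathcal E(u)\le\liminf\mathcal E_k(u_k)$ along that subsequence.

**(M2)** For each $v$ in a form-dense subset of $\mathcal F$, there are $v_k\to v$ with $\limsup\mathcal E_k(v_k)\le\mathcal E(v)$.

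**Lemma 7.** *Assume (M1) and (M2), and let $f_k\to f$. Then $\psi(A_k)f_k\to\psi(A)f$ for every $\psi\in C([0,\infty])$. Also $Q_k^{j_k}f_k\to T_tf$ whenever $j_k\delta_k\to t$.*

*Proof.* For $\varphi\in C_c(S)$, the function $u_k=(1+A_k)^{-1}\varphi$ minimizes
$$J_k(u)=\mathcal E_k(u)+\|u\|_k^2-2(u,\varphi)_k.$$
These minimizers are bounded in both the supremum and the $L^2$ norms. Define $J$ in the same way from $\mathcal E$. For any weak subsequential limit $u$, (M1) and (M2) give
$$J(u)\le\liminf J_k(u_k)\le\limsup J_k(u_k)\le\min J.$$
Hence $u=(1+A)^{-1}\varphi$. The energy and the squared norm are each lower semicontinuous and their sum converges, so $\|u_k\|_k\to\|u\|$.

The resolvents are contractions, so $(1+A_k)^{-1}f_k\to(1+A)^{-1}f$ whenever $f_k\to f$. Uniform approximation of $\psi$ by polynomials in $(1+\lambda)^{-1}$ proves the first assertion.

In particular, the spectral measures of $f_k$ converge weakly on $[0,\infty]$ to a measure with no atom at $\infty$. The functions $(1-\delta_k\lambda)^{j_k}-e^{-t\lambda}$ are bounded by $2$ on $[0,2/\delta_k]$, which contains the spectrum of $A_k$, and they tend to zero locally uniformly. The second assertion follows. ∎

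We shall use the following consequence. Suppose $\rho_k\rightharpoonup\rho$, $f_i\in C_b(S)$, the constant sequence $f_l$ converges strongly to $f_l$, and $j_{i,k}\delta_k\to t_i$ with $t_1<\dots<t_l$. Iterating Lemma 7 gives
$$\mathbf E_{\rho_km_k}\prod_if_i(x_{j_{i,k}})\longrightarrow(\rho,T_{t_1}g),\qquad g=f_1T_{t_2-t_1}(f_2\cdots T_{t_l-t_{l-1}}f_l).\tag{3}$$

## 3. Lattice walks in arbitrary domains

Here $S=D$ and $m$ is Lebesgue measure. Admissibility gives $m_k\to m$ vaguely. We often write $h$ for $h_k$. For an edge $e=[x,x+he_i]$, put $\nabla_ku(e)=(u(x+he_i)-u(x))/h$. Then
$$\mathcal E_k(u)=\frac{h^n}2\sum_{e\in G_k}\nabla_ku(e)^2,\qquad \|u\|_k^2=\frac{h^n}n\sum_{[x,y]\in G_k}\frac{u(x)^2+u(y)^2}2.\tag{4}$$

**Proposition 8.** *For an admissible sequence, (M2) implies the invariance principle.*

*Proof.* **Condition (M1).** Let $u_k\rightharpoonup u$ and $\Phi\in C_c^\infty(D;\mathbb R^n)$. For large $k$, the graph contains all lattice edges near the support of $\Phi$. Summation by parts gives
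$$h^n\sum_{x,i}\Phi_i(x)\nabla_ku_k([x,x+he_i])\to-\int_Du\operatorname{div}\Phi.$$
By Cauchy–Schwarz, $|\int u\operatorname{div}\Phi|\le\|\Phi\|_2\liminf(2\mathcal E_k(u_k))^{1/2}$. This proves (M1).

**The initial segment.** Let $x_k\to x\in D$, and fix a ball $B$ centred at $x$ with $\overline B\subset D$. For $s>0$ put $s_k=\delta_k\lceil s/\delta_k\rceil$. Let $\Omega_k$ be the event that the walk stays in $B$ until time $s_k$. Define $\rho_k$ by
$$\mathbf P(X^k_{s_k}\in\cdot\,;\Omega_k)=\rho_km_k.$$
The free walk satisfies $\sup_y\mathbf P(x_j=y)\le Cj^{-n/2}$, so $\rho_k\le C_s1_B$. By Donsker's theorem, $\rho_k\rightharpoonup p^B_s(x,\cdot)$, where $p^B$ is the Dirichlet heat kernel of $B$. It also gives $\eta(s):=\limsup_k\mathbf P(\Omega_k^c)\to0$ as $s\to0$.

**Tightness.** Put $p=n+2$. Let $f$ be $L$-Lipschitz on $\mathbb R^n$ and supported in $B(0,R)$, with $R\ge1$. Since $m_k(B(0,R+1))\le CR^n$, Lemma 6 gives
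$$\mathbf E_{m_k}\max_{j\le J}|f(x_j)-f(x_0)|^p\le CR^nL^p(J\delta_k)^{p/2}.\tag{5}$$
On $\Omega_k$, the law of the path after time $s_k$ is dominated by $C_s\mathbf P_{m_k}$.

Take $R$ so large that $B\subset B(0,R/2)$. Choose $f=1$ on $B(0,R/2)$, with $L=2/R$. By (5), the probability that $\Omega_k$ occurs and the walk leaves $B(0,R)$ before time $T$ is at most $C_{s,T}R^{-2}$.

Next let $f$ be a coordinate function times a cutoff. By stationarity, (5) and Kolmogorov's criterion, the paths after $s_k$ are tight on $\Omega_k$. The paths before $s_k$ are tight on $\Omega_k$ by Donsker's theorem. Since $\eta(s)\to0$, the laws of $X^k$ are tight.

**The limit.** Let $f_i\in C_c(D)$ and $s<t_1<\dots<t_l$. By (3),
$$\mathbf E\Big[\prod_if_i(X^k_{t_i});\Omega_k\Big]\to\int_Bp_s^B(x,y)\,T_{t_1-s}g(y)\,dy.$$
As $s\to0$, the right side tends to $T_{t_1}g(x)$ by joint continuity. Every subsequential limit $X$ therefore satisfies $\mathbf E\prod_if_i(X_{t_i})=T_{t_1}g(x)$. Since $T_t1=1$, we have $X_t\in D$ almost surely for each $t$. These identities thus determine the law of $X$ as $\mathbf P_x$. ∎

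**Proof of Theorem 1.** We use Jessen's theorem on Riemann sums [J]: for nonnegative $g\in L^1(\mathbb R^{n-1})$,
$$R_kg(w):=h_k^{n-1}\sum_{a\in h_k\mathbb Z^{n-1}}g(w+a)\to\int g\quad\text{for a.e. }w.$$
Indeed, because the lattices are nested, $(R_kg)$ is a reverse martingale on the torus $\mathbb R^{n-1}/h_1\mathbb Z^{n-1}$. Its limit is invariant under a dense group of translations, so it equals its mean $\int g$.

For a nonnegative Borel function $F\in L^1(D)$, define
$$\Lambda_k^i(F)=h_k^{n-1}\sum_\ell\int_{\ell\cap D}F\,ds,$$
where $\ell$ runs over the lines of $z+h_k\mathbb Z^n$ in direction $e_i$. Apply Jessen's theorem to the line integrals of $F$. It shows that
$$\Lambda_k^i(F)\to\int_DF\tag{6}$$
for all $z$ with $\pi_iz$ outside a null set.

By the Meyers–Serrin theorem, $H^1(D)$ has a countable dense subset $\mathcal U\subset C^\infty(D)$. Choose null sets $N_i$ such that (6) holds for $F=v^2$ and $F=(\partial_iv)^2$, for all $v\in\mathcal U$, whenever $\pi_iz\notin N_i$. If $|D|<\infty$, include $F=1$ as well.

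Fix $z\notin\bigcup_i\pi_i^{-1}(N_i)$ and $v\in\mathcal U$. Let $v_k$ be the restriction of $v$ to the vertices of $G_k$. Each edge $e=[x,y]$ of $G_k$ lies in $D$. If it has direction $e_i$, then
$$h\,\nabla_kv(e)^2\le\int_e(\partial_iv)^2,\qquad h\,\frac{v(x)^2+v(y)^2}2\le\int_ev^2+h\int_e|2v\,\partial_iv|.$$
Summing these inequalities and using (4) and (6), we get
$$\mathcal E_k(v_k)\le\tfrac12\sum_i\Lambda_k^i((\partial_iv)^2)\to\mathcal E(v),$$
$$\|v_k\|_k^2\le\frac1n\sum_i\Big[\Lambda_k^i(v^2)+h\Lambda_k^i\big(v^2+(\partial_iv)^2\big)\Big]\to\|v\|^2.$$
Also $v_km_k\to vm$ vaguely, since $v$ is continuous. Hence (M2) holds, and Proposition 8 applies.

If $|D|<\infty$, then $m_k(D)\le\frac1n\sum_i\Lambda_k^i(1)\to|D|$. Vague convergence gives the matching lower bound. ∎

**Remark.** Proposition 8 also yields the invariance principle of [BC13], now for all domains and all lattices. Suppose every edge of $G_k$ is at distance more than $ch_k$ from $\partial D$, where $0<c<1$. For $v\in\mathcal U$, let $v_k(x)$ be the mean of $v$ over $B(x,ch)$. Jensen's inequality gives
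$$h^nv_k(x)^2\le C\int_{B(x,ch)}v^2,\qquad h^n\nabla_kv_k(e)^2\le C\int_{e+B(0,ch)}|\nabla v|^2.$$
The regions of integration have bounded overlap. So the contributions to (4) from outside a large compact set are uniformly small, while the remaining terms converge as Riemann sums. This proves (M2).

## 4. Countably connected planar domains

For simply connected $D$ with $|\partial D|=0$, one could verify (M2) using the density of $W^{1,\infty}(D)$, proved by Koskela and Zhang [KZ]. To obtain the general case, we use a discrete version of the conjugate-function method for planar Neumann problems [BV, GT].

We need these standard facts about capacity in $H^1(\mathbb R^2)$ [FOT, §2.1]:

- Every element has a quasi-continuous version.
- A norm-convergent sequence of such versions has a subsequence that converges outside a set of capacity zero, that is, quasi-everywhere (q.e.).
- If $O$ is open and $\operatorname{Cap}(O)<\varepsilon$, there is $\chi$ with $0\le\chi\le1$, $\chi=1$ on $O$ and $\|\chi\|_{H^1}^2<\varepsilon$.

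**Proof of Theorem 2.** If the stationary walks converge, their initial laws $m_k/m_k(D)$ converge to $m/|D|$. Since $m_k\to m$ vaguely, this forces $m_k(D)\to|D|$. Also $m_k(D)$ is at most the area of the $h_k$-neighbourhood of $D$, so the condition holds when $|\partial D|=0$.

Now assume $m_k(D)\to|D|$. It suffices to prove (M2) for bounded $v\in C^\infty(D)\cap H^1(D)$, since these functions are dense.

Identify a function on lattice edges with the vector field whose $i$th component on $x+[0,h)^2$ is its value on $[x,x+he_i]$. Let $H_k\subset L^2(\mathbb R^2;\mathbb R^2)$ consist of the edge functions that vanish off $G_k$. Gradients of functions on $G_k$ are regarded as elements of $H_k$.

Put $\gamma=1_D\nabla v$, and let $\gamma_k$ be its orthogonal projection on $H_k$. By admissibility, $\gamma_k\to\gamma$ in $L^2$. Decompose
$$\gamma_k=\nabla_kv_k+\xi_k,$$
where $\xi_k\in H_k$ is orthogonal to all gradients on $G_k$. We claim that $\xi_k\to0$. Since $\|\xi_k\|_2^2=(\xi_k,\gamma)$, it is enough to show that $(\xi,\gamma)=0$ for every weak subsequential limit $\xi$. We pass to further subsequences freely.

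**Step 1: a stream function.** The flow $\xi_k$ has zero divergence at every vertex of the full lattice. Hence there is a function $\psi_k$, constant on each face and zero outside a fixed square, whose jumps are as follows. Across a horizontal edge $e$, the upper value minus the lower value is $h\xi_k(e)$. Across a vertical edge $e$, the left value minus the right value is $h\xi_k(e)$.

The bilinear interpolants of the values of $\psi_k$ at face centres are bounded in $H^1(\mathbb R^2)$. They differ from $\psi_k$ by $O(h)$ in $L^2$. By Rellich's theorem, $\psi_k\to\psi$ in $L^2$, where $\psi\in H^1(\mathbb R^2)$ and
$$\xi=\nabla^\perp\psi:=(\partial_2\psi,-\partial_1\psi).$$
Take $\psi$ finite, quasi-continuous and zero outside a square.

**Step 2: $\psi$ is q.e. constant on each component $K$ of $\mathbb R^2\setminus D$.** No edge containing a point $p\in K$ belongs to $G_k$. Thus all closed faces containing $p$ carry the same value of $\psi_k$. This value is locally constant as a function of $p\in K$, so it is a constant $c_k$. We may assume $\arctan c_k\to c$.

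At each lattice vertex, let $w_k$ be the minimum of $|\arctan\psi_k-\arctan c_k|$ over the four adjacent faces. Extend $w_k$ bilinearly to each face. Then $w_k$ is continuous and vanishes on every closed face meeting $K$.

The values of $w_k$ at two adjacent vertices differ by at most $h\sum|\xi_k(e)|$, summed over the edges at those vertices. The same kind of bound compares $w_k$ at a vertex with the four numbers whose minimum it is. Consequently, $w_k-|\arctan c_k|$ is bounded in $H^1(\mathbb R^2)$ and converges in $L^2$ to $|\arctan\psi-c|-|c|$.

By Mazur's lemma, convex combinations of the tails of this sequence converge in $H^1$, and hence q.e. along a subsequence. Since $w_k=0$ on $K$, we obtain $\arctan\psi=c$ q.e. on $K$.

**Step 3: orthogonality.** There are countably many components. So there is a set $N$ of capacity zero such that $\psi(D^c\setminus N)$ is countable. Choose an open set $O\supset N$ of capacity less than $\varepsilon$ such that $\psi|_{O^c}$ is continuous, and choose $\chi$ as above. The set
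$$\Sigma=\psi(D^c\setminus O)$$
is countable and compact.

For $\theta\in C_c^\infty(\mathbb R\setminus\Sigma)$, let $w=\theta(\psi)\,v\,(1-\chi)\in H^1(D)$. It vanishes a.e. outside $\{x\notin O:\psi(x)\in\operatorname{supp}\theta\}$. That set is closed in $\mathbb R^2$ and contained in $D$, so it is compact. Therefore $w\in H_0^1(D)$, and
$$0=\int_D\nabla^\perp\psi\cdot\nabla w=\int_D\theta(\psi)\,\nabla^\perp\psi\cdot\nabla\big(v(1-\chi)\big).$$
Let $0\le\theta\uparrow1_{\mathbb R\setminus\Sigma}$. Since $\nabla\psi=0$ a.e. on $\psi^{-1}(\Sigma)$, we get $\int_D\xi\cdot\nabla(v(1-\chi))=0$. As $\varepsilon\to0$, we have $\nabla(v\chi)=\chi\nabla v+v\nabla\chi\to0$ in $L^2(D)$. Thus $(\xi,\gamma)=0$, which proves the claim.

**Step 4: conclusion.** We now have $\nabla_kv_k\to1_D\nabla v$ in $L^2$, so $\mathcal E_k(v_k)\to\mathcal E(v)$. Apply the discrete Poincaré inequality to $v_k-v$ on overlapping closed squares in $D$. Since $D$ is connected, after adding a constant to each $v_k$ we have $\int_K|v_k-v|^2\,dm_k\to0$ for every compact $K\subset D$.

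Truncate $v_k$ at $\pm\|v\|_\infty$. This preserves the local convergence and does not increase the energy. Since $m_k(D)\to|D|$, we can make $\limsup_km_k(D\setminus K)$ arbitrarily small by the choice of $K$. Hence $v_k\to v$ strongly, which proves (M2). ∎

## 5. Sharpness: proof of Theorem 3

Parts (a) and (b) use the same construction. Let $U_i\subset(0,1)^{n-1}$ be open sets with $\sum_i|U_i|<1/(3n)$, and put
$$D=(0,1)^n\cup\bigcup_i\{x:\pi_ix\in U_i,\ 0<x_i<2\}.$$
This is a bounded domain with $|D|<1+1/(3n)$. We claim that the invariance principle fails if, for some $i$,
$$\limsup_k\,h_k^{n-1}\,\#\big(U_i\cap(\pi_iz+h_k\mathbb Z^{n-1})\big)\ge\tfrac13.\tag{7}$$

Each edge contributes $h^n/n$ to $m_k(D)$. Counting the edges in the cube, and those outside it on the lines in (7), gives
$$\limsup_k m_k(D)\ge1+1/(3n)>|D|.\tag{8}$$

Every vertex outside the cube lies on a straight path in $G_k$ of length at most $2$ that crosses the cube. Combine the discrete Poincaré inequality on the cube with the one-dimensional inequality on these paths. This gives
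$$\min_{a\in\mathbb R}\|u-a\|_k^2\le C\,\mathcal E_k(u)$$
for all large $k$, with $C$ independent of $k$. For $f\in C_c(D)$ and $J=\lceil t/\delta_k\rceil$, the spectral theorem then yields
$$\frac1J\sum_{j<J}(f,Q_k^jf)_k\le\frac{(\int f\,dm_k)^2}{m_k(D)}+\frac{2C}t\|f\|_k^2.$$
If the invariance principle held, the left side would converge to
$$\frac1t\int_0^t(f,T_sf)\,ds\ge\frac{(\int f)^2}{|D|}.$$
Taking $\int f\ne0$ and letting $t\to\infty$ contradicts (8). The claim is proved.

**(a)** Choose $U_i$ to contain the null set $(0,1)^{n-1}\cap\bigcup_k(N_i+h_k\mathbb Z^{n-1})$. If $\pi_iz\in N_i$, the left side of (7) equals $1$.

**(b)** We use the divergence of Riemann sums discovered by Rudin [R], and include a short construction. Given $r$, choose distinct odd primes $p_a>r$ indexed by $a\in\mathbb F_2^r$, and let $P$ be their product. For $l\in\mathbb Z$, let $b_a(l)$ be the parity of the least nonnegative residue of $l$ modulo $p_a$. Put $\sigma(l)=\sum_ab_a(l)\,a\in\mathbb F_2^r$. For some $c\in\mathbb F_2^r$, the $1$-periodic set
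$$W_r=\{w\in\mathbb R:\sigma(\lfloor Pw\rfloor)=c\}$$
has density at most $2^{-r}$.

Given $w$, let $a=c-\sigma(\lfloor Pw\rfloor)$. As $j$ runs over $0,\dots,p_a-1$, the integer $\lfloor P(w+j/p_a)\rfloor$ runs over all residues modulo $p_a$. Its residues modulo the other primes stay fixed. For at least $(p_a-1)/2\ge p_a/3$ values of $j$, the bit $b_a$ changes, and then $w+j/p_a\in W_r$.

For large $r_0$, choose an open set $U\subset(0,1)$ with $|U|<1/(3n)$ that contains $(0,1)\cap\bigcup_{r\ge r_0}W_r$. Take $U_1=U\times(0,1)^{n-2}$ and let the other $U_i$ be empty. Then (7) holds for $h_k=1/k$ and every $z$.

**(c)** Points of the plane have capacity zero. So for each dyadic rational $q\in[0,1]$ we can choose $r_q>0$ and $\chi_q\ge0$ with $\chi_q=1$ on $B((q,1/3),r_q)$ and $\sum_q\|\chi_q\|_{H^1}<\varepsilon$. Put
$$F=[0,1]\setminus\bigcup_q(q-r_q,q+r_q),\qquad D=(0,1)^2\setminus(F\times\{1/3\}).$$
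The graphs $G(0,2^{-k})$ of $D$ and of the square coincide. By Theorem 2, the walks converge to RBM in the square.

If they also converged to RBM in $D$, the two semigroups would agree, and so $H^1(D)=H^1((0,1)^2)$. But with $\chi=\min(1,\sum_q\chi_q)$, the function $(1-\chi)1_{\{x_2>1/3\}}$ belongs to $H^1(D)$. For small $\varepsilon$, the trace inequality shows that its two traces on $\{x_2=1/3\}$ differ. So it does not belong to $H^1((0,1)^2)$. ∎

## 6. Myopic conditioning

The chain $(Y^\delta_{j\delta})_j$ has kernel $Q_\delta(x,\cdot)=P_\delta(x,\cdot)/P_\delta1(x)$ wherever $P_\delta1(x)>0$. With $m_\delta=(P_\delta1)m$, we have
$$m_\delta(dx)Q_\delta(x,dy)=m(dx)P_\delta(x,dy),\qquad Q_\delta\ge P_\delta.\tag{9}$$
Thus $Q_\delta$ is $m_\delta$-symmetric. Fix any sequence $\delta_k\to0$ and use the notation of Section 2, so that $\mathcal E_k=\mathcal E^{\delta_k}$. Since $P_\delta1\uparrow1$, every $u\in L^2(m)$ converges strongly to itself.

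### Proof of Theorem 4(i)

Use (9) and the inequality $1-q^j\le j(1-q)$ on $[-1,1]$. For $u\in L^2(m_\delta)$ they give
$$\mathcal E^{j\delta}(u)\le\frac1{j\delta}\big(u,(I-Q_\delta^j)u\big)_{m_\delta}\le\mathcal E^\delta(u).\tag{10}$$

To prove (M1), let $u_k\rightharpoonup u$ be uniformly bounded. Then $u_k\to u$ in the weak-star topology of $L^\infty(m)$. Fix $s>0$ and put $s_k=\delta_k\lceil s/\delta_k\rceil$. For $v\in C_c(S)$, the associated bilinear forms satisfy
$$\mathcal E^{s_k}(u_k,v)=\frac1{s_k}\int u_k\,(vP_{s_k}1-P_{s_k}v)\,dm\to\mathcal E^s(u,v),$$
because the bracket converges in $L^1(m)$. By (10),
$$\liminf\mathcal E_k(u_k)\ge\lim\big(2\mathcal E^{s_k}(u_k,v)-\mathcal E^{s_k}(v)\big)=2\mathcal E^s(u,v)-\mathcal E^s(v).$$
The form $\mathcal E^s$ is bounded on $L^2(m)$. Letting $v\to u$ and taking the supremum over $s$ proves (M1).

Taking $u_k=u$ shows that $\mathcal E^\delta(u)\to\mathcal E(u)$ for bounded $u\in L^2(m)$. Truncation extends this to all of $L^2(m)$. Thus $\mathcal E$ is a Markovian quadratic form. It is lower semicontinuous, being a supremum of continuous forms. Since $\mathcal E^\delta(u)\le\delta^{-1}(u,u-P_\delta u)$, its domain contains the Dirichlet space of $Z$. Hence $\mathcal E$ is a Dirichlet form, and (M2) holds with $v_k=v$.

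Lemma 7 and (9) give $T_t\ge P_t$. If the semigroup $T_t'$ of $\mathcal E'$ dominates $P_t$, then
$$\mathcal E^\delta(u)\le\delta^{-1}(u,u-T'_\delta u)\le\mathcal E'(u).\qquad∎$$

### Two displacements in a short time

An *$\varepsilon$-triple* of a real path $y$ consists of times $t_1<t_2<t_3$ such that $|y(t_2)-y(t_1)|>\varepsilon$ and $|y(t_3)-y(t_2)|>\varepsilon$. Its *span* is $t_3-t_1$.

Fix $f\in\mathcal A$ with $|f|\le1$, and fix $\varepsilon>0$. Start the $Q_\delta$-chain $(x_j)$ from $m_\delta$. Let $a_\delta(r)$ be the measure of the event that $(f(x_j))_{j\le r/\delta}$ has an $\varepsilon$-triple. Let $a(r)$ be the $\mathbf P_m$-measure of the event that $\zeta>r$ and $f(Z)$ has an $\varepsilon$-triple in $[0,r]$.

**Lemma 9.** *We have $a(r)\le\limsup_{\delta\to0}a_\delta(r)=o(r)$ as $r\to0$.*

*Proof.* By right continuity, a triple of $f(Z)$ can be moved to times in $r2^{-l}\mathbb Z$ for all large $l$. By (9), the law of the chain dominates the law of the skeleton of $Z$ on $\{\zeta>r\}$. This proves the inequality.

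For the estimate, take $\delta=\delta_k$ and $J=\lfloor r/\delta\rfloor$, and work under $\mathbf P_{m_k}$. Let $\sigma$ be the first $j$ with $|f(x_j)-f(x_0)|>\varepsilon/2$. Let $\sigma'$ be the first $j>\sigma$ with $|f(x_j)-f(x_\sigma)|>\varepsilon/2$. Put $\tau=\sigma'\wedge J$ and $B=\{\sigma\le J\}$.

Lemma 6 gives $\mathbf P(B)\le Cr$. Here and below, $C$ depends only on $f$ and $\varepsilon$. An $\varepsilon$-triple forces $\sigma'\le J$. Expanding the square, as in the classical tightness argument [EK, §3.9], we obtain
$$\begin{aligned}\tfrac14\varepsilon^2a_\delta(r)&\le\mathbf E\big[1_B(f(x_\tau)-f(x_\sigma))^2\big]\\&=\mathbf E\big[1_B(f^2(x_\tau)-f^2(x_\sigma))\big]-2\mathbf E\big[1_Bf(x_\sigma)(f(x_\tau)-f(x_\sigma))\big].\end{aligned}$$
The last two expectations have the form $\mathbf E[W(g(x_\tau)-g(x_\sigma))]$. In each, $g\in\{f,f^2\}\subset\mathcal F$, $|W|\le1_B$, and $W$ is measurable at time $\sigma$.

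For $\beta>0$ put $g_k=\beta(\beta+A_k)^{-1}g$. Then $|g_k|\le1$ and $|A_kg_k|=\beta|g-g_k|\le2\beta$. Apply optional stopping to $g_k$, and apply Cauchy–Schwarz and Lemma 6 to $g-g_k$. This gives
$$\big|\mathbf E[W(g(x_\tau)-g(x_\sigma))]\big|\le2\beta r\,\mathbf P(B)+C\,\mathbf P(B)^{1/2}\big(r\,\mathcal E_k(g-g_k)\big)^{1/2}.$$
Since $\lambda^3/(\beta+\lambda)^2\le\lambda-\beta\lambda/(\beta+\lambda)$, Lemma 7 and the bound $\mathcal E_k(g)\le\mathcal E(g)$ imply
$$\limsup_k\mathcal E_k(g-g_k)\le\mathcal E(g)-\big(g,\beta A(\beta+A)^{-1}g\big)=:\kappa_g(\beta).$$
By the spectral theorem, $\kappa_g(\beta)\to0$ as $\beta\to\infty$. The sequence $\delta_k$ was arbitrary, so
$$r^{-1}\limsup_{\delta\to0}a_\delta(r)\le C\big(\beta r+\kappa_f(\beta)^{1/2}+\kappa_{f^2}(\beta)^{1/2}\big).$$
Let $r\to0$ and then $\beta\to\infty$. ∎

We deduce that, for every $T$,
$$\lim_{r\to0}\limsup_{\delta\to0}\mathbf P_{m_\delta}\big(f(Y^\delta)\text{ has a }5\varepsilon\text{-triple of span}\le r\text{ in }[0,T]\big)=0.\tag{11}$$

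Under $\mathbf P_{m_\delta}$, each piece of $Y^\delta$ has the law of $Z|_{[0,\delta]}$ under $\mathbf P_m$, restricted to $\{\zeta>\delta\}$. So the event that $y=f(Y^\delta)$ has an $\varepsilon$-triple within a single piece meeting $[0,T]$ has measure at most $(T/\delta+1)a(\delta)$. By Lemma 9 this tends to zero.

Outside that event, define a nondecreasing map $\lambda$ as follows. For $t\in[j\delta,(j+1)\delta)$, set $\lambda(t)=j\delta$ if $|y-y(j\delta)|\le\varepsilon$ throughout $[j\delta,t]$. Otherwise set $\lambda(t)=(j+1)\delta$. In the second case, there is $t'\in(j\delta,t]$ with $|y(t')-y(j\delta)|>\varepsilon$, and $y$ stays within $\varepsilon$ of $y(t')$ for the rest of the piece. Hence $|y(t)-y(\lambda(t))|\le2\varepsilon$ in both cases.

A $5\varepsilon$-triple of span at most $r$ therefore gives an $\varepsilon$-triple of the skeleton of span at most $r+2\delta$. For small $\delta$, this triple lies in one of $C_T/r$ fixed windows of length $3r$ starting at grid times. By stationarity, the event has measure at most $C_T\,a_\delta(3r)/r$. Lemma 9 now gives (11).

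### Proof of Theorem 4(ii)

Fix $s>0$ and put $s_k=\delta_k\lceil s/\delta_k\rceil$. Conditioning divides the law of each surviving piece by a number at most $1$. So, up to any grid time, the law of $Y^\delta$ dominates the law of $Z$ restricted to survival. In particular, for small $\delta$ we can couple the two processes so that they agree on $[0,2s]$ on the event $\{\zeta>3s\}$.

Write $\mu P_s=\rho m$. By strong continuity of $P_t$ on $L^1(m)$, we have $\mu P_{s_k}\to\rho m$ in total variation. Therefore, for each $M$,
$$\limsup_k\big\|\operatorname{Law}(Y^{\delta_k}_{s_k})-(\rho\wedge M)m_k\big\|_{TV}\le\eta:=\mathbf P_\mu(\zeta\le s)+\|(\rho-M)^+\|_1.\tag{12}$$
We can make $\eta$ arbitrarily small by choosing first $s$ and then $M$.

**Tightness.** We use the standard criterion [Bi, Theorem 12.4 and §16]. Uniformly bounded real càdlàg processes $y_k$ are tight in $\mathbb D([0,\infty),\mathbb R)$ if, for all $T$ and $\varepsilon$, each of the following events satisfies $\lim_{r\to0}\limsup_k\mathbf P(\cdot)=0$:

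- $\sup_{t\le r}|y_k(t)-y_k(0)|>\varepsilon$;
- $y_k$ has an $\varepsilon$-triple of span at most $r$ in $[0,T]$.

Take $y_k=f(Y^{\delta_k})$ with $f\in\mathcal A$. For $r<s/2$ and large $k$, every interval of length $r$ lies in $[0,2s]$ or in $[s_k,\infty)$. On $[0,2s]$, the coupling with the fixed càdlàg process $Z$ verifies the criterion up to an error $\mathbf P_\mu(\zeta\le3s)$. On $[s_k,\infty)$, (11) and (12) verify it up to an error $\eta$. Both errors are arbitrarily small.

The same conclusion holds for the step skeleton, since each of its triples gives a triple of $y_k$ whose span is larger by at most $\delta_k$.

The set $\mathcal A$ is an algebra, so $\mathcal A+\mathbb R$ is dense in $C(\widehat S)$ by Stone–Weierstrass. On a compact state space, tightness of the images under a dense set of continuous functions implies tightness [EK, Theorem 3.9.1]. Hence both families are tight in $\mathbb D([0,\infty),\widehat S)$.

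**The limit.** For $f\in\mathcal A$ and any $t$,
$$\mathbf E_{m_\delta}\big(f(Y_t^\delta)-f(Y^\delta_{\delta\lfloor t/\delta\rfloor})\big)^2\le2\delta\,\mathcal E(f).$$
Combine this with (3) and (12). For $f_i\in\mathcal A$ and $s<t_1<\dots<t_l$, we get
$$\limsup_k\Big|\mathbf E\prod_if_i(Y^{\delta_k}_{t_i})-(\rho\wedge M,T_{t_1-s}g)\Big|\le\eta\prod_i\|f_i\|_\infty,$$
and the same holds for the skeleton. Let $M\to\infty$ and then $s\to0$. This shows that the limit in (2) exists and that the expectations converge to it.

That limit is continuous in $(t_1,\dots,t_l)$, because it is a locally uniform limit of continuous functions. Every subsequential limit process satisfies (2) for times outside a countable set, and hence for all times by right continuity. Since $\mathcal A+\mathbb R$ is dense in $C(\widehat S)$, (2) determines its law. ∎

### Proof of Corollary 5

The free stable density satisfies $p_\delta(x)\le C\delta|x|^{-n-\alpha}$, and $p_\delta(x)/\delta\to c|x|^{-n-\alpha}$ for $x\ne0$ [BG]. By the strong Markov property at the exit time, the killed density satisfies
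$$0\le p_\delta(x-y)-p_\delta^D(x,y)\le C\delta\operatorname{dist}(y,D^c)^{-n-\alpha}\,\mathbf P_x(\zeta\le\delta)=o(\delta).$$
Thus $p^D_\delta(x,y)/\delta\to c|x-y|^{-n-\alpha}$ for $x\ne y$ in $D$, and this ratio is bounded by $C|x-y|^{-n-\alpha}$. Fatou's lemma and dominated convergence identify $\mathcal E=\lim\mathcal E^\delta$, including its domain, with the stated form.

Take $\widehat S=\overline D\cup\{\infty\}$ and $o=\infty$. The algebra $\mathcal A$ contains the restrictions of $C_c^\infty(\mathbb R^n)$, so it separates points. Every $P_s(x,\cdot)$ has a density, so Theorem 4 applies to every starting point. If $D$ is bounded, all the approximating laws are carried by the closed subset $\mathbb D([0,\infty),\overline D)$, and so is their limit. ∎
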